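\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathbf D}
\newcommand{\K}{\mathsf K}
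\newcommand{\HH}{\mathrm{HH}}
\newcommand{\pH}{{}^p\mathcal H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\title{Derived invariance of the logarithmic Hodge diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The log Hochschild homology of a normal crossings pair records the column sums of its log Hodge diamond. We show that, in dimension at most four, the derived category of the interior determines the whole diamond. In fact, derived equivalent smooth quasiprojective complex varieties of dimension at most four have isomorphic rational mixed Hodge structures in every degree. The same holds in any dimension $n$ if the log Kodaira dimension is at least $n-1$, and it holds for $H^1$ with no hypothesis.

The proof fibers both varieties in complete $K$-trivial leaves over a common base. We compare the two fibrations by a signature formula for open varieties when the leaves are large, and by integration over log points when they are small.
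\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $U$ be a smooth quasiprojective complex variety and $\bar U$ a smooth projective compactification with s.n.c.\ boundary $\partial\bar U$. The numbers
\[h^{p,q}(U)=\dim H^q\big(\bar U,\Omega^p(\log\partial\bar U)\big)\]
form the \emph{log Hodge diamond}. They depend only on $U$ \cite{Del71}. The log Hochschild--Kostant--Rosenberg theorem of Hablicsek, Herr and Leonardi \cite{HHL} identifies the column sums $\sum_{p-q=i}h^{p,q}$ with the dimensions of log Hochschild homology.

Noncommutative geometry would like to recover the entries, and not just their sums, from a category. For empty boundary this is a conjecture usually attributed to Kontsevich: \emph{derived equivalent smooth projective varieties have the same Hodge numbers}. It was proved for threefolds in \cite{PS11} and for fourfolds in \cite{Abu17,Ant26}.

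We prove its logarithmic form up to dimension four. No choice of a ``log derived category'' is involved. The bounded derived category $\D(U)$ of coherent sheaves on the interior is enough.

\begin{mainthm}\label{main:four}
Let $U,V$ be smooth quasiprojective complex varieties with $\D(U)\simeq\D(V)$. If $\dim U\le4$, there are isomorphisms of mixed Hodge structures
\[H^k(U,\QQ)\simeq H^k(V,\QQ)\qquad\text{for all }k.\]
\end{mainthm}

We also obtain two results in arbitrary dimension.

\begin{mainthm}\label{main:kodaira}
The conclusion of Theorem \ref{main:four} holds in any dimension $n$, unless a dense open subset of $U$ admits a smooth projective morphism whose fibers have dimension at least two and numerically trivial canonical bundle. In particular, it holds if $U$ has log Kodaira dimension at least $n-1$.
\end{mainthm}

\begin{mainthm}\label{main:albanese}
For smooth quasiprojective $U,V$ of any dimension, $\D(U)\simeq\D(V)$ implies $H^1(U,\QQ)\simeq H^1(V,\QQ)$ as mixed Hodge structures. Thus the quasi-Albanese varieties of $U$ and $V$ are isogenous.
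\end{mainthm}

The category $\D(U)$ therefore sees some of the combinatorics of a boundary on which it is not even defined.

\begin{corollary}\label{cor:diamond}
In the situation of Theorem \ref{main:four} or \ref{main:kodaira}, any s.n.c.\ compactifications of $U$ and $V$ have the same log Hodge diamond. The dual complexes of their boundaries have the same rational homology.
\end{corollary}

\subsection{Why are the columns not enough?}

A derived equivalence identifies cohomology only after a Tate twist is used to forget the degree modulo $2$. For projective varieties of small dimension, one restores the degree by linear algebra, using Poincar\'e duality, hard Lefschetz and the Hodge index theorem. An open variety has none of these. The linear algebra then fails already for surfaces.

\begin{example}
The only nonzero reduced cohomology groups of $\GG_m\times\Aff^1$ and of $\Aff^2\setminus0$ are
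\[H^1(\GG_m\times\Aff^1)=\QQ(-1),\qquad H^3(\Aff^2\setminus0)=\QQ(-2).\]
The two surfaces have the same log Hochschild homology, the same mixed Hodge structures $\bigoplus_aH^{k+2a}(a)$, and the same signature. Yet the first has $h^{1,0}=1$ and the second has $h^{1,0}=0$.
\end{example}

We also cannot appeal to the projective case, because the equivalence is not assumed to extend to any compactifications. We use the geometry of its kernel instead.

\subsection{The geometric approach}

The support of the kernel is a correspondence between $U$ and $V$. Going back and forth along it generates an equivalence relation on each of them. We call the general equivalence classes \emph{leaves}. Theorem \ref{thm:leaves} shows that they are smooth, complete and numerically $K$-trivial. They are the general fibers of $f$ and $g$ in a diagram
\begin{equation}\label{eqn:roof}
U\xleftarrow{\ p\ }X\xrightarrow{\ f\ }B\xleftarrow{\ g\ }Y\xrightarrow{\ q\ }V
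\end{equation}
with $p,q$ birational. All four maps are \emph{proper}. So $U$ and $V$ go to infinity only along their common base $B$, and this takes the place of a common compactification.

In dimension at most four, the leaves have codimension at most two or dimension at most one.

\subsubsection{Large leaves}

If $\dim B\le2$, we show that $H^*(U)$ and $H^*(V)$ can differ only by summands supported on complete subvarieties. Their \emph{difference} is therefore pure and self-dual, and it satisfies the Hodge index theorem. The signature of the intersection form on $H^4_c$ then forces the difference to vanish.

\subsubsection{Small leaves}

One-dimensional leaves are torsors under the same family $J$ of elliptic curves. The two torsors need not be birational, but their fiber products with $J$ are. Motivic integration compares these fiber products, and it remains to cancel $J$. We do so on the space of \emph{log points} of $B$. There, f.s.\ fiber products of log smooth models become products in a ring, and the class of $J$ is not a zero divisor.

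\subsection{Earlier work}

For projective varieties, Popa and Schnell \cite{PS11} proved Theorem \ref{main:albanese}. We use their result and its extension to arbitrary fields \cite[Appendix]{Hon18}. Abuaf \cite{Abu17} proved invariance of $h^{p,0}$ for projective fourfolds. The observation that the signature is a derived invariant, which completes that case, was reported by Antieau \cite{Ant26}. Abuaf \cite{Abu26a} refined it to each column and treated fivefolds with trivial canonical bundle. He also proved invariance of $h^{2,0}$ in all dimensions \cite{Abu26b}. Our Lemma \ref{lem:signature} and the case $\dim B=0$ of Theorem \ref{thm:large} adapt this signature argument.

Konovalov \cite{Kon26} proves invariance of mixed Hodge numbers for several classes of \emph{singular projective} varieties of dimension at most four. Gyenge, Hablicsek and Herr \cite{GHH} study functoriality of log Hochschild homology under log Fourier--Mukai kernels. Lieblich and Olsson \cite[\S6]{LO20} study equivalences of open varieties with properly supported kernels, with a view to birationality.

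Reading geometry off the support of a kernel goes back to Kawamata \cite{Kaw02} and Toda \cite{Tod06}; see also \cite{LO22}. Our construction of the leaves is a variant of Campana's quotient \cite{Cam81}, \cite[IV.4]{Kol96}. The case of zero-dimensional leaves is a relative form of Kontsevich's theorem on $K$-equivalence \cite{DL99}.

We do not prove Kontsevich's conjecture in general, nor its logarithmic form.

\begin{question}
Does Theorem \ref{main:four} hold in all dimensions?
\end{question}

Remark \ref{rem:five} says what our method lacks in dimension five.

\subsection*{Conventions}

Varieties are irreducible and defined over $\CC$, and ``complete'' means proper over $\CC$. Equivalences are exact and $\CC$-linear. Functors are derived. Cohomology has rational coefficients unless we say otherwise.

Hodge modules are algebraic and polarizable \cite{Sai88,Sai90}. The Krull--Schmidt theorem holds for mixed Hodge structures. We write $[H]$ for the class of $H$ in the free abelian group on the indecomposable ones, so $[H]=[H']$ means $H\simeq H'$.

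If $U$ has even dimension $n$, its \emph{signature} $\sigma(U)$ is that of the possibly degenerate intersection form on $H^n_c(U,\RR)$. We write $\times^\ell$ for the f.s.\ fiber product of log schemes.

\section{Fourier--Mukai basics}

This section adapts standard facts \cite{Huy06} to open varieties. Experts will only need Lemma \ref{lem:forms}.

\begin{assumption}
For the rest of the paper, $U$ and $V$ are smooth quasiprojective varieties with $\D(U)\simeq\D(V)$, and $n=\dim U$.
\end{assumption}

\begin{proposition}\label{prop:kernel}
We have $\dim V=n$. There are kernels $P,Q\in\D(U\times V)$, inverse to each other under convolution, with
\begin{equation}\label{eqn:adjoints}
Q\simeq P^\vee\otimes\omega_U[n]\simeq P^\vee\otimes\omega_V[n].
\end{equation}
The support $T$ of $P$ is proper and surjective over both $U$ and $V$, with connected fibers.
\end{proposition}

\begin{proof}
Dg enhancements of $\D(U)$ are unique \cite{LO10}, so the standard enhancements of $\D(U)$ and $\D(V)$ are quasi-equivalent. By \cite[Theorem 8.9]{Toe07}, we obtain mutually inverse quasicoherent kernels $P,Q$. Convolution with $P$ is an equivalence $\D_{\rm qc}(U\times U)\to\D_{\rm qc}(U\times V)$ taking the compact object $\OO_\Delta$ to $P$. So $P$ is perfect, and so is $Q$. Write $\Phi:\D(U)\to\D(V)$ for the equivalence with kernel $P$.

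Let $\Spec A\subseteq V$ be open. Pullbacks from $U$ generate $\D(U\times\Spec A)$ as a thick subcategory. Hence $\Gamma(P\otimes F)$ has finitely generated cohomology over $A$ for every $F$ in this category. Suppose $T$ is not proper over $\Spec A$. Compactify it over $A$ and take a curve which meets both $T$ and the boundary. This gives an affine curve $C\subseteq T$, closed in $U\times\Spec A$ and not finite over $A$. Some cohomology module of $\Gamma(P\otimes\OO_C)$ is faithful over $\OO(C)$. It is finite over $A$, so $\OO(C)$ is finite over $A$, a contradiction.

The fiber $T_x$ is the support of $\Phi(\OO_x)$. It is nonempty and connected because this object has endomorphism ring $\CC$. The transposed kernels give the statements over the other factor.

Since $T$ is proper over $V$, Grothendieck duality applies. It shows that convolution with $P^\vee\otimes\omega_U[n]$ is right adjoint to convolution with $P$, viewed as a functor $\D(V\times U)\to\D(V\times V)$. Evaluating at $\OO_\Delta$ gives $Q\simeq P^\vee\otimes\omega_U[n]$. By transposition, $Q\simeq P^\vee\otimes\omega_V[\dim V]$. Comparing degrees gives $\dim V=n$.
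\end{proof}

We fix $P$, $Q$, $T$ and $\Phi$. Say open subsets $U'\subseteq U$ and $V'\subseteq V$ \emph{correspond} if their preimages in $T$ agree. Then $P$ and $Q$ restrict to inverse kernels on $U'\times V'$. Morita invariance of Hochschild homology gives an isomorphism
\[\Phi_*:H^0(U',\omega_U)=\HH_n(U')\longrightarrow\HH_n(V')=H^0(V',\omega_V).\]

\begin{lemma}\label{lem:forms}
Let $\nu:Z\to T$ be a morphism from a smooth variety.
\begin{enumerate}
\item We have $\nu^*\omega_U^r\simeq\nu^*\omega_V^r$ for some $r>0$.
\item Suppose $U',V'$ correspond and $\nu(Z)$ meets $U'\times V'$. Let $s_U$ be a nowhere vanishing $n$-form on $U'$. Then $s_V=\Phi_*s_U$ vanishes nowhere on $V'$, and
\[\nu^*\dv_U(s_U)=\nu^*\dv_V(s_V)\]
as divisors on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace $\Tr(F)=\Gamma(\Delta^*F)$ of a kernel $F$ on $U\times U$ is corepresented by $\OO_\Delta^\vee=\Delta_*\omega_U^{-1}[-n]$. Conjugation $F\mapsto P\circ F\circ Q$ preserves traces, so it takes $\Delta_*\omega_U^{-1}$ to $\Delta_*\omega_V^{-1}$. This yields an isomorphism
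\[\alpha:P\otimes\omega_U^{-1}\longrightarrow P\otimes\omega_V^{-1}.\]
The construction commutes with restriction to $U'\times V'$, and the induced map on $\Tr(\OO_\Delta)$ is $\Phi_*$. So conjugation takes $s_U:\Delta_*\omega_U^{-1}\to\OO_\Delta$ to $s_V$. That is, $s_V\circ\alpha=s_U$ as maps to $P$ over $U'\times V'$. In particular, $s_V$ has no zeros on $V'$.

The complex $\nu^*P$ has full support, so one of its cohomology sheaves has rank $r>0$. The determinant of $\alpha$ on this sheaf gives an isomorphism $\nu^*\omega_U^r\simeq\nu^*\omega_V^r$. In case (2), it matches $s_U^r$ with $s_V^r$.
\end{proof}

For a projective morphism $f:X\to B$ from a smooth $n$-fold, write
\[M^j(f)=\pH^j(f_*\QQ_X[n]).\]
This is a pure Hodge module of weight $n+j$.

\begin{lemma}[Columns]\label{lem:columns}
For every $k$, there is an isomorphism of mixed Hodge structures
\[\bigoplus_aH^{k+2a}(U)(a)\simeq\bigoplus_aH^{k+2a}(V)(a).\]
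If $f:U\to B$ and $g:V\to B$ are projective and $T\subseteq U\times_BV$, then also
\[\bigoplus_aM^{k+2a}(f)(a)\simeq\bigoplus_aM^{k+2a}(g)(a).\]
\end{lemma}

\begin{proof}
The localized Chern character defines a Mukai vector
\[v(P)=\mathrm{ch}_T(P)\sqrt{\mathrm{td}(U\times V)}\ \in\ \mathrm{CH}_*(T)_\QQ.\]
By Riemann--Roch with supports \cite[Chapter 18]{Ful98}, the classes $v(P)$ and $v(Q)$ are inverse correspondences with support proper over both factors.

A subvariety of $T$ of dimension $n-a$ acts by pullback to a resolution, followed by a Gysin map. This is a morphism $H^k(U)\to H^{k+2a}(V)(a)$. In the relative case, it is a morphism $f_*\QQ\to g_*\QQ(a)[2a]$ of complexes of Hodge modules. These actions respect composition on the underlying vector spaces and constructible complexes \cite{CH00}, which is enough to check invertibility. In the relative case, we then take perverse cohomology.
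\end{proof}

Write $a\mapsto a^\vee$ for the operator acting as $(-1)^k$ in cohomological degree $2k$.

\begin{lemma}\label{lem:signature}
Suppose $n$ is even. The isomorphism $H_c^{\rm even}(U)\to H_c^{\rm even}(V)$ defined by $v(P)$ is an isometry for $(a,b)=\int a^\vee b$. In particular, $\sigma(U)=\sigma(V)$.
\end{lemma}

\begin{proof}
Put $v=v(P)$ and $x=(c_1(U)-c_1(V))/2$. The two descriptions \eqref{eqn:adjoints} give $v(Q)=v^\vee e^{-x}=v^\vee e^x$. Hence $xv^\vee=0$ and $v(Q)=v^\vee$. As $n$ is even, pushforward to $V$ commutes with $\vee$. The projection formula gives
\[(v(P)_*a,b)=\int_{U\times V}a^\vee v^\vee b=(a,v(Q)_*b).\]
So $v(P)_*$ is an isometry. The form pairs degree $k$ with degree $2n-k$, so its signature is $(-1)^{n/2}\sigma$.
\end{proof}

\section{The leaves of a derived equivalence}

Consider the relation
\[R=\{(x,x')\in U\times U:\ T_x\cap T_{x'}\ne\varnothing\}.\]
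By Proposition \ref{prop:kernel}, it is closed, reflexive and symmetric, and it is proper over each factor with connected fibers. The same holds for its iterates $R^k$. Their union is an equivalence relation, whose equivalence classes we simply call \emph{classes}. Define $R_V$ and the classes of $V$ in the same way. The correspondence $T$ induces a bijection between the classes of $U$ and those of $V$.

This section proves the following structure theorem.

\begin{theorem}\label{thm:leaves}
There is a diagram \eqref{eqn:roof} of projective morphisms between smooth quasiprojective varieties. The maps $p,q$ are birational, and $f,g$ are surjective with connected fibers. For some dense affine open $B^0\subseteq B$, the following hold.
\begin{enumerate}
\item The maps $p,q$ identify the preimages of $B^0$ with corresponding open subsets $U^0,V^0$. These are smooth over $B^0$. Their fibers over each point are classes, matched by $T$.
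\item These fibers have numerically trivial canonical bundle.
\item The equivalence $\D(U^0)\simeq\D(V^0)$ is linear over $B^0$ and has a kernel on $U^0\times_{B^0}V^0$. So it induces equivalences on closed and generic fibers.
\item Suppose $\dim B\le2$. There is a complete closed subset $\Sigma\subseteq B\setminus B^0$ such that $p,q$ identify the preimages of $B^1=B\setminus\Sigma$ with corresponding open subsets $U^1,V^1$. Over these, $T\subseteq U^1\times_{B^1}V^1$.
\end{enumerate}
\end{theorem}

\begin{definition}
The fibers of $U^0\to B^0$ and $V^0\to B^0$ are the \emph{leaves}. We write $m=n-\dim B$ for their dimension.
\end{definition}

\subsection{Bounded subvarieties}

Call a subset $S\subseteq U$ \emph{bounded} if $S\times S\subseteq R^k$ for some $k$. Its closure is then bounded and complete, and $R(S)$ is bounded as well.

\begin{lemma}\label{lem:quotient}
There is a quasiprojective variety $H$ and a flat family $\cZ\to H$ of complete bounded subschemes $Z_h\subseteq U$ such that $e:\cZ\to U$ is proper and birational. For $h$ in a dense open subset, $Z_h$ is a class and meets no other member of the family.
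\end{lemma}

\begin{proof}
Let $m$ be the largest integer such that the bounded subvarieties of dimension $m$ are not all contained in a countable union of closed subsets $\ne U$. The Hilbert scheme of complete subschemes of $U$ is a countable disjoint union of quasiprojective schemes. The set-theoretic condition $Z\times Z\subseteq R^k$ is closed on it, by flatness. So there are an integer $k$ and a closed subvariety $H$ with three properties: all members satisfy this condition, the general member is integral of dimension $m$, and the universal family $\cZ$ dominates $U$.

The map $e$ is proper by the valuative criterion. Indeed, take a family of members over a punctured trait, with a marked point converging in $U$. The family lies in the fiber of $R^k$ over the marked point. As $R^k$ is proper over $U$, its flat limit in a compactification stays inside $U$.

By the choice of $m$, a very general $Z_h$ is maximal among bounded subvarieties. We play this against the following observation.

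\begin{itemize}
\item[($*$)] Let $C\subseteq H$ be an irreducible constructible set containing an integral member. If all its members meet a fixed bounded set, the closure of their union is a bounded subvariety.
\end{itemize}
Here boundedness is clear, and irreducibility follows from flatness.

Suppose $e$ is not birational. Then $\cZ\times_U\cZ$ has a component $N$ which dominates both factors and is not the diagonal. Take a very general point $((h,x),(h',x))$ of $N$, so $h'\ne h$. Let $N_h$ be a component through this point of the fiber of the first projection $N\to H$. It dominates $Z_h$, by generic flatness. Apply ($*$) to the image of $N_h$ under the second projection to $H$. We obtain a bounded subvariety containing both $Z_h$ and $Z_{h'}$, contradicting maximality.

So $e$ is birational, and its fibers are connected by Zariski's main theorem. The set
\[S_h=\{h'\in H:\ Z_{h'}\cap R(Z_h)\ne\varnothing\}\]
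is the image of $e^{-1}(R(Z_h))$. It is therefore complete and connected, and it contains $h$. If $S_h\ne\{h\}$, apply ($*$) to a curve in $S_h$ through $h$. For very general $h$, this again contradicts maximality. By semicontinuity of fiber dimension, $S_h=\{h\}$ on a dense open set. This is the last assertion.
\end{proof}

\subsection{The common base}

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
Apply Lemma \ref{lem:quotient} to $U$ and $V$, obtaining $H_U$ and $H_V$. The general classes sweep out dense open subsets. If $U'\subseteq U$ is an open union of classes, then $T(U')=V\setminus T(U\setminus U')$ is one too, and conversely. So $T$ induces a bijection with constructible graph between dense open subsets of $H_U$ and $H_V$. In characteristic zero, it restricts to an isomorphism on a smaller dense open set $B^0$. Shrink $B^0$ until it is smooth and affine and both families are smooth over it.

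Let $B$ be a resolution of the closure of $B^0$ in $H_U\times H_V$ which is an isomorphism over $B^0$. Consider a punctured trait in $B^0$. After a finite extension, it lifts to $T$. Since $e$, $\cZ\to H$ and the projections of $T$ are proper, convergence in any one of $H_U$, $U$, $V$, $H_V$ implies convergence in all of them. Hence the closure of the graph of $U\dashrightarrow B$ is proper over both $U$ and $B$. Let $X$ be a resolution of this closure, chosen so that $p$ is an isomorphism wherever $U\dashrightarrow B$ is defined. Define $Y$ likewise. This gives the diagram and (1).

(2) By Lemma \ref{lem:forms}(1), the bundles $\omega_U$ and $\omega_V$ have the same degree on every complete curve in $T$. A complete curve in $R^k$ is dominated by a complete curve in an iterated fiber product of copies of $T$. So the two pullbacks of $\omega_U$ have the same degree on it. Apply this to $\{x\}\times C$, where $x$ is a point and $C$ a curve in the same leaf $F$. We get $\deg\omega_U|_C=0$, and $\omega_F\simeq\omega_U|_F$.

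(3) Put $A=\OO(B^0)=\HH^0(U^0)=\HH^0(V^0)$. A function $a$ acts on $\OO_x$ by the scalar $a(f(x))$, and $\Phi(\OO_x)$ is supported over $f(x)$. So $\Phi$ induces the identity of $A$. An $A$-linear structure on a dg category is an $E_2$-map from $A$ to its Hochschild cochains. Here these have no negative cohomology, so such a map is determined by the ring map $A\to\HH^0$. Thus $\Phi$ is $A$-linear, and we apply \cite[Theorem 8.9]{Toe07} over $A$.

(4) For $b\in B$, put
\[S_b=f\big(p^{-1}R(pX_b)\big)\cup g\big(q^{-1}R_V(qY_b)\big).\]
These sets are the fibers of a closed, reflexive, symmetric relation on $B$ which is proper over $B$. They are connected. So
\[\Sigma=\{b:S_b\ne\{b\}\}=\{b:\dim S_b\ge1\}\]
is closed, and it is disjoint from $B^0$. If $b\in\Sigma$, symmetry gives $S_b\subseteq\Sigma$. Thus every point of $\Sigma$ lies on a complete curve in $\Sigma$. Since $\dim\Sigma\le1$, the set $\Sigma$ is complete.

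Let $b\notin\Sigma$. Then $p^{-1}(pX_b)=X_b$ and $R(pX_b)=pX_b$. The set $pX_b$ lies in a member of $H_U$, so it is bounded and hence a class. The same goes for $qY_b$. The condition $T(pX_b)\cap qY_b\ne\varnothing$ is closed in $b$ and holds on $B^0$. So $T$ matches these two classes.

Finally, $f$ contracts the fibers of $p$ over $U^1=U\setminus p(f^{-1}\Sigma)$. By Zariski's main theorem, $U\dashrightarrow B$ is defined on $U^1$. So $p$ is an isomorphism over $U^1$, and likewise for $q$.
\end{proof}

\begin{corollary}\label{cor:R1}
After shrinking $B^0$, the variations of Hodge structure $R^1f_*\QQ$ and $R^1g_*\QQ$ on $B^0$ are isomorphic.
\end{corollary}

\begin{proof}
Derived equivalent smooth projective varieties over any field have isogenous Picard varieties over that field \cite{PS11}, \cite[Appendix]{Hon18}. Apply this to the generic fibers and spread out the isogeny.
\end{proof}

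\section{Large leaves}

\begin{theorem}\label{thm:large}
If $n\le4$ and $\dim B\le2$, then $H^k(U)\simeq H^k(V)$ for all $k$.
\end{theorem}

\subsection{Exceptional summands}

Let $f:X\to B$ be any surjective projective morphism of quasiprojective varieties, with $X$ smooth of dimension $n$. Saito's decomposition theorem \cite[\S4.5]{Sai90} gives $f_*\QQ[n]\simeq\bigoplus_jM^j[-j]$. Each $M^j=M^j(f)$ is a sum of modules $M^j_S$ with strict support a subvariety $S\subseteq B$.

\begin{definition}
Call $S$ \emph{exceptional} if it is complete and $S\ne B$. Put
\[E^k(f)=\bigoplus_j\ \bigoplus_{S\text{ exceptional}}H^{k-n-j}(B,M^j_S),\]
and let $N^k(f)$ be the sum over the remaining $S$. Thus $H^k(X)\simeq N^k(f)\oplus E^k(f)$.
\end{definition}

\begin{lemma}\label{lem:exceptional}
The Hodge structure $E^k=E^k(f)$ is pure of weight $k$, and $E^{n-d}\simeq E^{n+d}(d)$. Moreover $E^0=E^1=0$, and $E^2$ is a sum of copies of $\QQ(-1)$.
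\end{lemma}

\begin{proof}
The first sentence follows from hard Lefschetz for $f$, together with purity and hard Lefschetz on the projective varieties $S$. Since $S\ne B$, the summand $E^k$ restricts to zero on a dense open subset of $X$. The kernel of such a restriction vanishes for $k\le1$ and is spanned by divisor classes for $k=2$.
\end{proof}

For a graded pure Hodge structure, put $\tau(E)=\sum_{p,q}(-1)^ph^{p,q}(E)$. The next statement is a Hodge index theorem for the exceptional part. Compare \cite{CS91,dCM05} for complete varieties.

\begin{proposition}\label{prop:index}
Let $n$ be even. Then $\sigma(X)-\tau(E^*(f))$ depends only on $n$ and on the isomorphism classes of the $M^j_S(f)$ with $S$ not exceptional.
\end{proposition}

\begin{proof}
We use real coefficients. The intersection form is nondegenerate on the image $I$ of $H^n_c(X)\to H^n(X)$. The decomposition gives $I=\bigoplus I_j$, where $I_j$ is the image of $H_c^{-j}(M^j)\to H^{-j}(M^j)$.

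Perverse sheaves have no negative Ext groups, so $I_i$ and $I_j$ are orthogonal for $i+j<0$. Verdier duality between $M^j$ and $M^{-j}$ pairs $I_j$ and $I_{-j}$ perfectly. Thus $I_{<0}$ is isotropic with orthogonal complement $I_{\le0}$, and $\sigma(X)$ is the signature of $I_0$.

Recall Saito's theorem \cite[5.3.1]{Sai88}. For a projective morphism with relatively ample class $\eta$ and a Hodge module with polarization $\psi$, the primitive part of $\pH^{-i}$ of the direct image is polarized by
\begin{equation}\label{eqn:polarization}
(-1)^{i(i-1)/2}\,\psi(-,\eta^i-).
\end{equation}
We get an orthogonal decomposition $M^0=\bigoplus_{S,k}\eta^k\Pi_S^{-2k}$, where $\Pi_S^{-i}\subseteq M_S^{-i}$ is the primitive part. The form on each summand comes from a polarization, up to a sign depending only on $n$ and $k$.

The real polarizations of $\Pi=\Pi_S^{-2k}$ form a convex set. Each induces a nondegenerate form on the image of $H^0_c(\Pi)\to H^0(\Pi)$. So the signature of this form depends only on the isomorphism class of $\Pi$, which the $M^j_S$ determine. This takes care of the nonexceptional $S$.

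Now let $S$ be complete, with ample class $\lambda$. The space $H^0(\Pi_S^{-2k})$ is the orthogonal sum of the spaces $\lambda^l\Pi_{k,l}$, where $\Pi_{k,l}\subseteq H^{-2l}(\Pi_S^{-2k})$ is the $\lambda$-primitive part. It has weight $n-2k-2l$. Applying \eqref{eqn:polarization} twice gives the sign $(-1)^{k+l}$. On classes of type $(a,b)$ in $\Pi_{k,l}$, the Weil operator is $(-1)^{a-n/2+k+l}$. The Tate twists coming from $\eta^{2k}$, $\lambda^{2l}$ and the weight add up to $n$.

So the Hermitian intersection form is definite of sign $\epsilon(-1)^a$ on $\eta^k\lambda^l\Pi_{k,l}^{a,b}$, where $\epsilon$ depends only on $n$. Taking $f$ to be the identity of a projective variety shows $\epsilon=1$.

On the other hand, a $\lambda$-primitive class of type $(a,b)$ in $H^{-i'}(\Pi_S^{-i})$ generates classes under $\eta^s\lambda^t$, for $0\le s\le i$ and $0\le t\le i'$. Together they contribute $\sum_{s,t}(-1)^{a+s+t}$ to $\tau$. This is $(-1)^a$ if $i,i'$ are both even, and zero otherwise. Hence the exceptional $S$ contribute exactly $\tau(E^*(f))$ to $\sigma(X)$.
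\end{proof}

\subsection{Comparing the two fibrations}

We return to the diagram of Theorem \ref{thm:leaves}.

\begin{lemma}\label{lem:nonexceptional}
Suppose $n\le4$ and $1\le\dim B\le2$. Then $M^j_S(f)\simeq M^j_S(g)$ for all $j$ and all nonexceptional $S$.
\end{lemma}

\begin{proof}
First let $S=B$. We must compare the variations $R^kf_*\QQ$ and $R^kg_*\QQ$ on $B^0$. They are semisimple; let $\delta^k$ be their difference in the Grothendieck group. We have $\delta^0=\delta^1=0$ by Corollary \ref{cor:R1}, and $\delta^{m-d}=\delta^{m+d}(d)$ by hard Lefschetz. Since $m\le3$, at most one unknown of each parity remains. Lemma \ref{lem:columns} over $B^0$ shows that it vanishes.

Otherwise, $S$ is a noncomplete curve, $\dim B=2$ and $m\le2$. The curve $S$ meets $B^1$, since $\Sigma$ is complete. The fiber over a general point of $S$ has dimension $m$, and a nonzero $M^j_S$ contributes to its cohomology in degree $n+j-1$. So $M^j_S=0$ unless $j\le m-1\le1$. By relative hard Lefschetz, only $M^0_S$ and $M^{-1}_S\simeq M^1_S(1)$ can be nonzero. Lemma \ref{lem:columns} over $B^1$ shows that each agrees for $f$ and $g$ on $B^1$. Modules with strict support $S$ are determined by their restriction to $B^1$.
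\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $\delta^k=[H^k(U)]-[H^k(V)]$.

Suppose first that $\dim B\ge1$. By Theorem \ref{thm:leaves}(4), the map $p$ is an isomorphism outside a complete subset of $U$. So its only nonexceptional summand is $\QQ_U[n]$, just as for the identity of $U$. The same holds for $q$. By Lemma \ref{lem:nonexceptional} and Proposition \ref{prop:index},
\begin{align}
\delta^k&=[E^k(f)]-[E^k(p)]-[E^k(g)]+[E^k(q)],\notag\\
\sigma(U)-\sigma(V)&=\tau(\delta^*).\label{eqn:sigdiff}
\end{align}
Lemmas \ref{lem:exceptional} and \ref{lem:columns} give
\begin{equation}\label{eqn:relations}
\delta^0=\delta^1=0,\qquad\delta^{n-d}=\delta^{n+d}(d),\qquad\sum_a\delta^{k+2a}(a)=0.
\end{equation}
For $n\le3$, these force $\delta^*=0$. For $n=4$, they force the odd $\delta^k$ to vanish. By Lemma \ref{lem:exceptional}, there is then an integer $c$ with
\[\delta^2=c\,[\QQ(-1)],\qquad\delta^4=-2c\,[\QQ(-2)],\qquad\delta^6=c\,[\QQ(-3)].\]
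So $\tau(\delta^*)=-4c$. Lemma \ref{lem:signature} and \eqref{eqn:sigdiff} give $c=0$.

If $B$ is a point, $U$ and $V$ are projective. The relations \eqref{eqn:relations} still hold, by Corollary \ref{cor:R1} and hard Lefschetz. Only the even degrees for $n=4$ remain. Let $M$ be a simple Hodge structure of weight zero, and choose $r$ with $M^{r,-r}\ne0$. Let $\mu_k$ be the multiplicity of $M$ in $H^{2k}(k)$.

The isometry of Lemma \ref{lem:signature} preserves the $(r,-r)$ part of the $M$-isotypic component of $\bigoplus_kH^{2k}(k)$. By the Hodge--Riemann relations, the Hermitian form $(a,\bar b)$ on this part has signature
\[(-1)^r\dim M^{r,-r}\cdot(2\mu_0-2\mu_1+\mu_2).\]
So $2\mu_0-2\mu_1+\mu_2$ agrees for $U$ and $V$. So do $\mu_0$ and the column sum $2\mu_0+2\mu_1+\mu_2$. Hence all the $\mu_k$ agree.
\end{proof}

\section{Small leaves}

In this section, $n$ is arbitrary.

\begin{theorem}\label{thm:small}
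If $m\le1$, then $H^k(U)\simeq H^k(V)$ for all $k$.
\end{theorem}

\subsection{From Grothendieck groups to cohomology}

For a scheme $S$ of finite type, let $\K(S)$ be the Grothendieck ring of mixed Hodge modules on $S$, completed as the weight tends to $-\infty$. Its elements are formal sums of simple modules, with finitely many terms of weight $\ge w$ for each $w$. A morphism $a:Z\to S$ has a class $[Z]=[a_!\QQ_Z]$, and we put $\LL=[S\times\Aff^1]$. Tensor products, pullbacks and the functors $h_!$ raise weights by a bounded amount, so they extend to the completions.

The class of an open variety in $\K(\mathrm{pt})$ does not determine its Betti numbers. The properness in \eqref{eqn:roof} repairs this.

\begin{lemma}\label{lem:split}
Consider any diagram \eqref{eqn:roof} of proper maps. Suppose $\xi\in\K(X)$ and $\xi'\in\K(Y)$ satisfy
\[p_!\xi=[U],\qquad q_!\xi'=[V],\qquad f_!\xi=g_!\xi'.\]
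Then $H^k(U)\simeq H^k(V)$ for all $k$.
\end{lemma}

\begin{proof}
For a simple Hodge module $M$ of weight $w$ on $S$, put
\[\beta^k(M)=(-1)^w\,[H^{k-w}(S,M)].\]
This vanishes for $|k-w|>\dim S$, so $\beta^k$ extends additively to $\K(S)$. If $h$ is proper, then $h_*M\simeq\bigoplus_jM^j[-j]$ with $M^j$ semisimple of weight $w+j$. Therefore $\beta^k\circ h_!=\beta^k$. Finally, $\QQ_U[n]$ is simple of weight $n$, so $\beta^k([U])=[H^k(U)]$, and likewise for $V$.
\end{proof}

\subsection{Log points}

Let $\mathrm{pt}_\NN$ be the standard log point. For an f.s.\ log scheme $X$, let $\wedge X$ be the functor on schemes
\[S\longmapsto\mathrm{Hom}(S\times\mathrm{pt}_\NN,X).\]
It is a version of the evaluation space of \cite{ACGM}. Three properties follow from the definition.
\begin{itemize}
\item It turns f.s.\ fiber products into fiber products.
\item It turns subdivisions into isomorphisms, since $\NN$ is valuative.
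\item It turns log smooth maps into smooth maps of the same relative dimension, by the lifting criterion.
\end{itemize}

For an s.n.c.\ pair $(X,\partial X)$, we have $\wedge X=\bigsqcup_uX_u$. Here $u$ assigns a contact order $u_i\in\NN$ to each component of $\partial X$. The scheme $X_u$ is a torus bundle over the open stratum cut out by the components with $u_i>0$. It records the center and the leading coefficients of an arc with contact orders $u$.

For a divisor $D$ supported on $\partial X$, write $\langle u,D\rangle$ for its order along such an arc. If all components of $\partial X$ have positive coefficient in $D$, the series
\[I(X,D)=\sum_u[X_u]\,\LL^{-\langle u,D\rangle}\]
converges in $\K(X)$.

\begin{lemma}[Change of variables]\label{lem:change}
Let $\pi:X'\to X$ be a proper birational map of s.n.c.\ pairs, such that $\partial X'$ contains $\pi^{-1}\partial X$ and the exceptional locus. For $D$ supported on $\partial X$, put
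\[D'=\pi^*D+(K_{X'}+\partial X')-\pi^*(K_X+\partial X).\]
Then, for each $u$,
\[\sum_{u'\mapsto u}[X'_{u'}]\,\LL^{-\langle u',D'\rangle}=[X_u]\,\LL^{-\langle u,D\rangle}\qquad\text{in }\K(X_u).\]
In particular, $\pi_!I(X',K_{X'/X}+\partial X')=[X]$ when $\partial X=\varnothing$.
\end{lemma}

\begin{proof}
The arcs on $X$ with contact orders $u$ have motivic measure $[X_u]\LL^{-\langle u,\partial X\rangle}$, and similarly on $X'$. So for $D=\partial X$, this is Kontsevich's change of variables formula for that set of arcs. The formula comes from piecewise trivial fibrations in affine spaces between jet schemes \cite[Lemmas 3.3 and 3.4]{DL99}. Sufficiently long jets determine the point of $X_u$, so it holds over $X_u$. Changing $D$ multiplies both sides by the same power of $\LL$.
\end{proof}

Let $X\to B$ be a proper log smooth map of s.n.c.\ pairs. Let $D$ be supported on $\partial X$, with positive coefficients along the components that dominate $B$. For each contact order $v$ on $B$, the series
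\[I_v(X,D)=\sum_{u\mapsto v}[X_u]\,\LL^{-\langle u,D\rangle}\]
converges in $\K(B_v)$. The first two properties of $\wedge$ give
\begin{equation}\label{eqn:product}
I_v(X_1,D_1)\cdot I_v(X_2,D_2)=I_v(Z,D_1+D_2)
\end{equation}
for any s.n.c.\ subdivision $Z$ of $X_1\times_B^\ell X_2$. We omit pullbacks of divisors from the notation.

\begin{proposition}[Cancellation]\label{prop:cancel}
Let $J\to B$ and $D$ be as above. Suppose the interior of $J$ is an open subset of a family of elliptic curves over the interior of $B$. Then $I_v(J,D)$ is not a zero divisor in $\K(B_v)$.
\end{proposition}

\begin{proof}
Let $S\subseteq B_v$ be a subvariety with function field $\kappa$. Restriction to its generic point is a ring homomorphism from $\K(B_v)$ to the completed Grothendieck ring of polarizable variations of Hodge structure on dense open subsets of $S$. These homomorphisms are jointly injective: given a nonzero formal sum, take $S$ of maximal dimension among the supports of its terms.

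Fix $S$. The variations form a semisimple Tannakian category, with group $G$. Each $\gamma\in G(\CC)$ defines a ring homomorphism to the field $\CC((t^{-1}))$ by
\[\chi_\gamma(M)=\mathrm{tr}(\gamma\mid M)\,t^{\,\mathrm{weight}(M)}.\]
These are jointly injective, by independence of characters. It suffices to show that $\chi_\gamma(I_v(J,D))\ne0$ for every $\gamma$.

The fiber of $\wedge J$ over $\kappa$ is a disjoint union of smooth connected curves $C$. The restriction of $I_v(J,D)$ is $\sum_C[C]\LL^{-d_C}$, with only finitely many $d_C$ below any bound. The cohomology $\gr^WH^*_c(C)$ is a module over the algebra $H^0(C)$ in the Tannakian category. So $\gamma$ permutes the geometric components of $C$, and it permutes their cohomology groups accordingly.

Let $r_C$ be the number of components fixed by $\gamma$. If $r_C=0$, then $\chi_\gamma[C]=0$. Otherwise, its leading term is $r_C\,\chi_\gamma(\LL)$. Suppose some $r_C$ is positive, and let $d$ be the least $d_C$ among such $C$. The leading term of the whole sum is then
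\[\Big(\sum_{d_C=d}r_C\Big)\,\chi_\gamma(\LL)^{1-d}\ne0.\]

It remains to find a $C$ with a $\kappa$-point, as it has $r_C=1$. Extend the log point $\Spec\kappa\to B_v$ to an arc $\Spec\kappa[[z]]\to B$. Over its generic point lies an elliptic curve. This curve is smooth and has a rational point, so its $\kappa((z))$-points are Zariski dense. By log smoothness the interior of $J$ is dense in this fiber, so it contains one of these points. By properness, the point extends to an arc on $J$. The log point of that arc is the desired $\kappa$-point.
\end{proof}

\subsection{Leaves of genus one}

Suppose $m=1$. By Theorem \ref{thm:leaves}(2), the leaves have genus one.

\begin{lemma}\label{lem:genusone}
After shrinking $B^0$, the following hold.
\begin{enumerate}
\item The support $T$ contains $U^0\times_{B^0}V^0$.
\item Both $U^0$ and $V^0$ are torsors under one family $J^0\to B^0$ of elliptic curves. There are $B^0$-morphisms $h:U^0\to V^0$ and $h':V^0\to U^0$.
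\item Let $\rho$ trivialize $\omega_{B^0}$. Let $\theta_J$ be a nowhere vanishing relative $1$-form on $J^0$, and $\theta_U,\theta_V$ the induced forms on the torsors. Then $\Phi_*(\rho\wedge\theta_U)$ is a nonzero constant multiple of $\rho\wedge\theta_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the relative kernel of Theorem \ref{thm:leaves}(3). Write $\Phi_b:\D(F)\to\D(F')$ for the equivalence of closed fibers over $b$.

(1) Each $\Phi_b(\OO_x)$ is a simple object on a curve, so it is a shift of a vector bundle or of a skyscraper sheaf of length one. Its rank does not depend on $x$. If the rank were zero, distinct points would go to distinct points, and $F$ would not be a single class. So the support is all of $F'$.

(2) The Jacobian of $F$ is the kernel of $(\mathrm{rank},\deg):K_0(F)\to\ZZ^2$, which is the radical of the Euler form. Thus $L\mapsto\det\Phi(L)\otimes\det\Phi(\OO)^{-1}$ is an isomorphism of relative Jacobians, and $\Phi_b$ induces an automorphism of $\ZZ^2$. Choose integers $i,j$ with $i\deg\Phi_b(\OO_x)+j\deg\Phi_b(\OO_F)=1$. Then
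\[h(x)=\det\Phi(\OO_x)^i\otimes\det\Phi(\OO)^j\]
defines a morphism to $\Pic^1(V^0/B^0)=V^0$. The inverse equivalence gives $h'$.

(3) Put $A=\OO(B^0)$. The top homology of $\HH(A)$ gives a map of $\HH(A)$-modules $\omega_A[n-1]\to\HH(A)$. Tensoring with $\HH(U^0)$, we obtain
\[\omega_A[n-1]\otimes_A\HH(U^0/A)\longrightarrow\HH(U^0).\]
This map is natural for $A$-linear equivalences, and in degree $n$ it is the wedge product. So $\Phi_*(\rho\wedge\theta_U)=\varphi\,\rho\wedge\theta_V$ for a unit $\varphi\in A$. Its value $\varphi(b)$ describes the action of $\Phi_b$ on $\HH_1(F)=H^0(\omega_F)$.

The curves $F$ and $F'$ are isomorphic, and any isomorphism matches $\theta_U$ with $\theta_V$ up to a twelfth root of unity. The autoequivalences of $\D(F)$ are generated by shifts, automorphisms, tensor products with line bundles, and the spherical twist by $\OO_F$ \cite[Chapter 9]{Huy06}. The first two act on the line $H^0(\omega_F)$ by twelfth roots of unity. Line bundles act trivially, because they are locally trivial. The twist by $\OO_F$ is conjugate to a tensor product with a line bundle, so it also acts trivially. Hence $\varphi^{12}=1$, and $\varphi$ is constant.
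\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Suppose $m=0$. Then $U^0=B^0=V^0$, and $\Phi$ restricts to the tensor product with a shifted line bundle. So $\Phi_*=\pm1$ on $n$-forms. Choose a common s.n.c.\ resolution $W$ of $X$ and $Y$, with boundary containing the complement of $B^0$. It maps to $T$. Lemma \ref{lem:forms}(2), applied to a form without zeros on a smaller $B^0$, gives $K_{W/U}=K_{W/V}$. Now apply Lemmas \ref{lem:change} and \ref{lem:split} with $X=B=Y=W$ and $\xi=\xi'=I(W,K_{W/U}+\partial W)$.

Suppose $m=1$. We replace $B,X,Y$ by projective modifications and choose a projective model $J\to B$ of $J^0$. We arrange that all four are s.n.c.\ pairs, with interiors open in $B^0,U^0,V^0,J^0$, and that $X,Y,J$ are log smooth over $B$.

This is possible by weak toroidalization \cite[Theorem 1.1]{ADK13}: a dominant map of varieties becomes a toroidal map of s.n.c.\ pairs after projective modifications, with interior open in any prescribed dense open subset of the source. Apply it to the three maps in turn, each time keeping the previous boundary. After each step, pull back the earlier models in the f.s.\ category and subdivide. The maps in \eqref{eqn:roof} remain proper.

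Write $\dv^{\log}$ for the divisor of a form as a section of the absolute or relative log canonical bundle. Put $s_U=\rho\wedge\theta_U$, $s_V=\rho\wedge\theta_V$, and
\begin{align*}
D_X&=K_{X/U}+\partial X=\dv^{\log}(s_U)-p^*\dv_U(s_U),\\
D_Y&=K_{Y/V}+\partial Y=\dv^{\log}(s_V)-q^*\dv_V(s_V),\\
D_J&=\dv^{\log}(\theta_J).
\end{align*}
The components of $\partial J$ that dominate $B$ have coefficient one in $D_J$.

Let $Z$ and $Z'$ be s.n.c.\ subdivisions of $X\times_B^\ell J$ and $J\times_B^\ell Y$. They are birational over $B$, through the isomorphisms
\[U^0\times_{B^0}J^0\ \xrightarrow{\ \sim\ }\ U^0\times_{B^0}V^0\ \xleftarrow{\ \sim\ }\ J^0\times_{B^0}V^0\]
given by $(x,j)\mapsto(x,h(x)+j)$ and $(j,y)\mapsto(h'(y)+j,y)$. These identify both $\rho\wedge\theta_U\wedge\theta_J$ and $\rho\wedge\theta_J\wedge\theta_V$ with $s=\rho\wedge\theta_U\wedge\theta_V$.

Let $W$ be a common s.n.c.\ resolution of $Z$ and $Z'$ as in Lemma \ref{lem:change}. Relative log canonical bundles multiply under $\times_B^\ell$ and are unchanged by subdivisions. So the divisors on $W$ associated to $(Z,D_X+D_J)$ and $(Z',D_J+D_Y)$ are
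\[\dv^{\log}(s)-\dv_U(s_U)\qquad\text{and}\qquad\dv^{\log}(s)-\dv_V(s_V).\]
The map $W\to U\times V$ lands in $T$ by Lemma \ref{lem:genusone}(1). So these two divisors are equal, by Lemmas \ref{lem:genusone}(3) and \ref{lem:forms}(2). Lemma \ref{lem:change} and \eqref{eqn:product} now give
\[I_v(X,D_X)\cdot I_v(J,D_J)=I_v(Y,D_Y)\cdot I_v(J,D_J)\]
for every $v$. By Proposition \ref{prop:cancel}, $I_v(X,D_X)=I_v(Y,D_Y)$.

Push forward to $B$ and sum over $v$ to get $f_!I(X,D_X)=g_!I(Y,D_Y)$. Lemma \ref{lem:change} gives $p_!I(X,D_X)=[U]$ and $q_!I(Y,D_Y)=[V]$. We conclude by Lemma \ref{lem:split}.
\end{proof}

\section{Application to the log Hodge diamond}

\begin{proof}[Proof of Theorem \ref{main:four}]
We have $m+\dim B=n\le4$. So either $m\le1$ and Theorem \ref{thm:small} applies, or $\dim B\le2$ and Theorem \ref{thm:large} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:kodaira}]
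By Theorem \ref{thm:leaves}(2), the hypothesis forces $m\le1$, so Theorem \ref{thm:small} applies. For the last assertion, let $F$ be a general leaf. Iitaka's easy addition inequality gives
\[\bar\kappa(U)\le\bar\kappa(U^0)\le\kappa(F)+\dim B\le n-m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:albanese}]
Since $p$ is proper and birational, $H^1(U)=H^1(X)$. As in Lemma \ref{lem:exceptional}, no support $S\ne B$ contributes to $H^1(X)$. The summands with support $B$ are the intersection complexes of the variations $R^kf_*\QQ$, and only $k\le1$ contributes in degree one. These agree with their analogues for $g$, by Corollary \ref{cor:R1}. The rational mixed Hodge structure on $H^1$ determines the quasi-Albanese variety up to isogeny \cite[\S10]{Del74}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diamond}]
We have $H^q(\bar U,\Omega^p(\log\partial\bar U))\simeq\gr_F^pH^{p+q}(U,\CC)$ by \cite{Del71}. The reduced homology of the dual complex in degree $i-1$ is $\gr^W_{2n}H^{2n-i}(U)$ \cite{Pay13}.
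\end{proof}

\begin{remark}
Rational coefficients are necessary, as an abelian variety and its dual can have different integral Hodge structures. Characteristic zero is necessary as well, already for the Hodge numbers of projective threefolds \cite{AB23}.
\end{remark}

\begin{remark}\label{rem:five}
In dimension five, our method meets two main obstacles. Surface leaves over a threefold base are neither large nor small. And when $\dim B\le2$, a pure Tate difference with multiplicities $(c,-c,-c,c)$ in degrees $(2,4,6,8)$ is invisible to both columns and signatures. For projective fivefolds with trivial canonical bundle, the Libgober--Wood identity excludes it \cite{Abu26a}. The open case would need a version of that identity which is local on $B$.
\end{remark}

\end{document}
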